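\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,mathrsfs}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title{Operator-valued free convolution powers via Wick polynomials.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shlyakhtenko showed that if $\eta-\id$ is completely positive, then the
$\eta$-convolution power of the $A$-valued distribution of $X$ is realized by
$v^{*}Xv$, for a suitable $v$ free from $X$. We derive this from one finite
identity between Wick polynomials, using only the definitions of freeness and
of free cumulants. We also read off the converse from a fourth moment, and find
that a single variable suffices in place of a large tuple.
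\end{abstract}
\maketitle

\section{Introduction.}

This note gives elementary proofs of the two theorems of \cite{Sh} on the
convolution powers $\mu^{\boxplus\eta}$ of an $A$-valued distribution $\mu$.
Anshelevich, Belinschi, Fevrier and Nica \cite{ABFN} defined these powers and
proved, by way of Boolean convolution, that they preserve positivity when
$\eta-\id$ is completely positive. The case $A=\mathbb{C}$ is due to Nica and
Speicher \cite{NS}. Shlyakhtenko \cite{Sh} then realized $\mu^{\boxplus\eta}$ as
the distribution of $v^{*}Xv$, where $X$ has distribution $\mu$ and $v$ is free
from $X$ over $A$.

We know of two earlier proofs of this realization. The one in \cite{Sh} is a short
computation that rests on a theorem of \cite{NSS}, which describes the cumulants
of $X$ over an algebra free from it. The other, due to Charlesworth and Jekel
\cite{CJ}, is analytic and allows more general $v$. Following Haagerup
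\cite{Ha}, Lehner \cite{Le} and Dykema \cite{Dy}, it verifies the functional
equation of the $R$-transform. For this one first inverts the Cauchy transform as
a fully matricial function, and one must know that the result determines the
distribution.

Our proof needs no theorem relating cumulants to freeness, and no transforms,
matrix amplifications or infinite series. A distribution is determined by the
fact that it vanishes on its Wick polynomials. When we evaluate a Wick polynomial
of $\mu^{\boxplus\eta}$ at $v^{*}Xv$, we get a finite sum of alternating products
of centered elements (identity \eqref{eq:main}). Its expectation is then zero by
the definition of freeness. The same argument covers tuples.

The operator $v$ is the one from \cite{Sh}. The polynomials are the $A$-valued
form of Anshelevich's free Appell polynomials \cite{An}, whose expansion over
intervals and centering are known for $A=\mathbb{C}$. Their generating function
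is essentially the centered resolvent in Haagerup's method, so the idea of
centering is shared with \cite{CJ}, the closest earlier work. What we add is the
reduction of the theorem to \eqref{eq:main}.

For the converse, \cite{Sh} uses large tuples, the enveloping von Neumann algebra
of $A$ and an auxiliary free product to reduce to the scalar Bernoulli law. We
instead compute the fourth moment of an $A$-valued Bernoulli variable. This gives
a stronger statement, in which only one variable is needed.

\subsection{Distributions, positivity and freeness.}\label{sub:prelim}

Throughout, $A$ is a unital $C^{*}$-algebra. A \emph{$C^{*}$-probability space}
over $A$ is a $C^{*}$-algebra $B\supset A$ with the same unit, together with a
positive $A$-bimodule map $E:B\to A$ that is the identity on $A$. We write $E$
for all such expectations, and call $b$ \emph{centered} if $E(b)=0$. Two
subalgebras containing $A$ are \emph{free} if $E$ vanishes on every product of
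centered elements taken alternately from one and from the other.

A \emph{distribution} is an $A$-bimodule map
$\mu:A\langle x_{1},\dots,x_{s}\rangle\to A$, defined on non-commutative
polynomials with coefficients in $A$, that is the identity on $A$. We write
$p[X]$ for the value of a polynomial $p$ at a tuple $X=(X_{1},\dots,X_{s})$; the
distribution of $X$ is $p\mapsto E(p[X])$. The distributions of self-adjoint
tuples in $C^{*}$-probability spaces are called \emph{positive}.

We use two standard constructions.

\smallskip
(a) \emph{Free products} \cite[\S5]{Vo85}. For $C^{*}$-probability spaces $B$
and $C$ over $A$ there is a $C^{*}$-probability space $B*_{A}C$, with
$*$-homomorphisms into it from $B$ and $C$ that fix $A$, preserve $E$ and have
free images.

\smallskip
(b) \emph{Bimodules} \cite[Theorem 5.2]{Pa}. For a completely positive map
$\sigma:A\to A$ there are a Hilbert $A,A$-bimodule $\mathscr{H}$ and a vector
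$\xi\in\mathscr{H}$ with $\langle\xi,a\xi\rangle=\sigma(a)$ for all $a\in A$.

\smallskip
Note also that if a vector $e$ in a Hilbert $A,A$-bimodule satisfies
$\langle e,e\rangle=1$ and $ae=ea$ for all $a$, then $E(S)=\langle e,Se\rangle$
makes the adjointable operators into a $C^{*}$-probability space over $A$.

\subsection{Free cumulants.}

A \emph{word} of length $n\geq1$ is a string
\[
w=x_{i_{1}}a_{1}x_{i_{2}}\cdots a_{n-1}x_{i_{n}},\qquad a_{j}\in A.
\]
The \emph{free cumulants} $\omega^{\mu}(w)\in A$ are multilinear in the $a_{j}$,
and are defined recursively by the formula \cite{Sp}
\begin{equation}\label{eq:mc}
\mu(w)=\sum_{\pi\in NC(n)}\omega_{\pi}^{\mu}(w).
\end{equation}
Here $NC(n)$ is the set of non-crossing partitions of $\{1,\dots,n\}$, and
$\omega_{\pi}^{\mu}(w)$ is computed as follows. Every non-crossing partition has
a block that is an interval. Replace the subword occupying such a block by its
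cumulant, multiply this into the neighboring coefficients, delete the block, and
repeat. Coefficients at either end are carried along as factors. The result does
not depend on the order of the steps. (The model $L^{\dagger}+\sum L_{k}$ of
\cite{Sh} defines the same cumulants: expanding its moments gives
\eqref{eq:mc}.)

\subsection{Convolution powers.}

By \eqref{eq:mc}, any multilinear family of cumulants comes from exactly one
distribution. For a linear map $\eta:A\to A$, the \emph{$\eta$-convolution power}
$\mu^{\boxplus\eta}$ is the distribution with cumulants $\eta(\omega^{\mu}(w))$
\cite{ABFN}.

\section{Realizing the convolution powers.}

\subsection{The operator $v$.}\label{sub:v}

We recall the construction from \cite{Sh}. Suppose that $\psi=\eta-\id$ is
completely positive, and let $(\mathscr{H},\xi)$ be given by (b) for $\psi$. In
$\mathscr{K}=\mathscr{H}\oplus A$ put $\zeta=\xi\oplus1$ and $e=0\oplus1$. Let
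$C$ be the algebra of adjointable operators on the Fock module
\[
\mathscr{F}=A\oplus\mathscr{K}\oplus(\mathscr{K}\otimes_{A}\mathscr{K})\oplus\cdots,
\]
with $E(S)=\langle e,Se\rangle$. Let $v\in C$ be the creation operator
$f\mapsto\zeta\otimes f$. Then for all $a\in A$,
\begin{equation}\label{eq:v}
v^{*}av=\eta(a),\qquad E(vav^{*})=a,\qquad E(v)=0.
\end{equation}
Indeed, $v^{*}av=\langle\zeta,a\zeta\rangle=\psi(a)+a$. The vector
$v^{*}e=\langle\zeta,e\rangle$ is the unit of $A\subset\mathscr{F}$, so
$E(vav^{*})=\langle v^{*}e,av^{*}e\rangle=a$. Finally, $v$ raises the degree of
tensors, so $E(v)=0$.

\subsection{Wick polynomials.}

To \emph{cut} a word $w$ is to select some of its coefficients (possibly none),
and so to write it as
\[
w=w_{0}b_{1}w_{1}\cdots b_{r}w_{r},
\]
where $b_{1},\dots,b_{r}$ are the selected coefficients and $w_{0},\dots,w_{r}$
are words. The symbol $\sum_{\mathrm{cuts}}$ denotes the sum over all such
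selections. Given a distribution $\mu$, put
\[
T_{\mu}(w)=\begin{cases}
x_{i}-\omega^{\mu}(x_{i}) & \text{if }w=x_{i},\\
-\omega^{\mu}(w) & \text{if $w$ has length at least 2},
\end{cases}
\]
and define the \emph{Wick polynomial}
\begin{equation}\label{eq:wick}
W_{\mu}(w)=\sum_{\mathrm{cuts}}T_{\mu}(w_{0})\,b_{1}\,T_{\mu}(w_{1})\cdots b_{r}\,T_{\mu}(w_{r}).
\end{equation}
For example,
$W_{\mu}(xax)=(x-\mu(x))\,a\,(x-\mu(x))-\omega^{\mu}(xax)$.

\begin{lem}\label{lem:wick}
The distribution $\mu$ vanishes on every $W_{\mu}(w)$, and it is the only
distribution that does.
\end{lem}

\begin{proof}
Let $w$ have length $n$. Multiplying out \eqref{eq:wick} gives
$W_{\mu}(w)=\sum_{S}(-1)^{|S|}w_{S}$. Here $S$ runs over the families of disjoint
intervals in $\{1,\dots,n\}$, and $w_{S}$ is $w$ with the subword on each of
these intervals replaced by its cumulant. By \eqref{eq:mc}, $\mu(w_{S})$ is the
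sum of $\omega_{\pi}^{\mu}(w)$ over those $\pi\in NC(n)$ that have all members of
$S$ as blocks. The set $I(\pi)$ of interval blocks of $\pi$ is never empty, so
\[
\mu(W_{\mu}(w))=\sum_{\pi\in NC(n)}\omega_{\pi}^{\mu}(w)\sum_{S\subset I(\pi)}(-1)^{|S|}=0.
\]
Since $W_{\mu}(w)$ is $w$ plus terms of lower degree, uniqueness follows by
induction on the degree.
\end{proof}

\subsection{The main theorem.}

\begin{prop}\label{prop:main}
Let $B$ and $C$ be free $*$-subalgebras of a $C^{*}$-probability space over $A$.
Let $X$ be a tuple in $B$ with distribution $\mu$, and let $v\in C$ satisfy
\eqref{eq:v}. Then $\hat{X}=(v^{*}X_{1}v,\dots,v^{*}X_{s}v)$ has distribution
$\nu=\mu^{\boxplus\eta}$.
\end{prop}

\begin{proof}
Abbreviate $T(w)=T_{\mu}(w)[X]$ and $W(w)=W_{\mu}(w)[X]$. Since
$\omega^{\nu}(w)=v^{*}\omega^{\mu}(w)v$, we have
$T_{\nu}(w)[\hat{X}]=v^{*}T(w)v$ for every word $w$. Hence
\[
W_{\nu}(w)[\hat{X}]=\sum_{\mathrm{cuts}}v^{*}\,T(w_{0})\,(vb_{1}v^{*})\,T(w_{1})\cdots(vb_{r}v^{*})\,T(w_{r})\,v.
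\]
Write $vbv^{*}=b+b^{\circ}$ at each cut, multiply out, and group the terms by the
set of positions at which $b^{\circ}$ was chosen. These positions cut $w$ into
subwords. The remaining cuts range independently over all ways of cutting each
subword, so by \eqref{eq:wick} they sum to its Wick polynomial. Thus
\begin{equation}\label{eq:main}
W_{\nu}(w)[\hat{X}]=\sum_{\mathrm{cuts}}v^{*}\,W(w_{0})\,b_{1}^{\circ}\,W(w_{1})\cdots b_{r}^{\circ}\,W(w_{r})\,v.
\end{equation}
The elements $v^{*},b_{j}^{\circ},v\in C$ are centered by \eqref{eq:v}, and the
elements $W(w_{j})\in B$ are centered by Lemma \ref{lem:wick}. By freeness, every
summand has expectation zero. So the distribution of $\hat{X}$ vanishes on every
$W_{\nu}(w)$, and it equals $\nu$ by Lemma \ref{lem:wick}.
\end{proof}

\begin{thm}[{\cite[Proposition 2.2 and Theorem 2.3]{Sh}}]\label{thm:main}
Suppose that $\eta-\id$ is completely positive, and let $v\in C$ be the operator
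of \S\ref{sub:v}. Let $X$ be a self-adjoint tuple with distribution $\mu$ in a
$C^{*}$-probability space $B$ over $A$. Then the tuple
$(v^{*}X_{1}v,\dots,v^{*}X_{s}v)$ in $B*_{A}C$ has distribution
$\mu^{\boxplus\eta}$. In particular, $\mu^{\boxplus\eta}$ is positive whenever
$\mu$ is.
\end{thm}

\begin{proof}
The maps from $B$ and $C$ to $B*_{A}C$ preserve the distribution of $X$ and the
relations \eqref{eq:v}, so Proposition \ref{prop:main} applies to their images.
Each $v^{*}X_{i}v$ is self-adjoint.
\end{proof}

\section{The converse.}

We now show that the hypothesis on $\eta-\id$ is necessary, even for one
variable. The map $\eta=0$ has to be excluded, both here and in
\cite[Theorem 3.1]{Sh}: the power $\mu^{\boxplus0}$ is the distribution of the
zero tuple, which is positive, while $-\id$ is not a positive map.

\begin{thm}
For a non-zero completely positive map $\eta:A\to A$, the following are
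equivalent.
\begin{enumerate}
\item[(i)] $\eta-\id$ is completely positive.
\item[(ii)] For every $s\geq1$, the $\eta$-convolution power of each positive
distribution of $s$ variables is positive.
\item[(iii)] The $\eta$-convolution power of each positive distribution of one
variable is positive.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem \ref{thm:main} shows that (i) implies (ii), and (iii) is a special case
of (ii). Assume (iii), and put $\psi=\eta-\id$.

Fix a state $\phi$ on $A$ and $\varepsilon>0$. Let $(\mathscr{H},\xi)$ be given
by (b) for the completely positive map $\sigma(a)=a+\varepsilon\phi(a)1$. On
$A\oplus\mathscr{H}$, with the expectation given by the vector $1\oplus0$,
consider the self-adjoint operator
\[
X(a\oplus f)=\langle\xi,f\rangle\oplus\xi a.
\]
It exchanges the two summands, and $XaX$ acts on the first one as $\sigma(a)$.
Therefore
\[
E(X)=0,\qquad E(XaX)=\sigma(a),\qquad E(XaXbXcX)=\sigma(a)b\sigma(c).
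\]
For any centered variable, with second and fourth cumulants $\omega_{2}$ and
$\omega_{4}$, formula \eqref{eq:mc} says that $\omega_{2}$ is the second moment
and that the fourth moment is
\[
\omega_{4}(a,b,c)+\omega_{2}(a)\,b\,\omega_{2}(c)+\omega_{2}(a\,\omega_{2}(b)\,c).
\]
So $X$ has $\omega_{2}=\sigma$ and $\omega_{4}(a,b,c)=-\sigma(a\sigma(b)c)$. By
(iii), a self-adjoint $Y$ in some $C^{*}$-probability space realizes the
$\eta$-convolution power of the distribution of $X$. It is centered, and the same
formula gives $E(YaY)=\eta\sigma(a)$ and
\[
E(YaYbYcY)-\eta\sigma(a)\,b\,\eta\sigma(c)=\eta\sigma\big(a\,\psi\sigma(b)\,c\big).
\]
Given finitely many $a_{j},b_{j}\in A$, put
$P=\sum_{j}b_{j}(Ya_{j}Y-\eta\sigma(a_{j}))$. Then
\begin{equation}\label{eq:test}
0\leq E(P^{*}P)=\eta\sigma(h),\qquad\text{where}\quad
h=\sum_{i,j}a_{i}^{*}\,\psi\sigma(b_{i}^{*}b_{j})\,a_{j}=h^{*}.
\end{equation}

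Let $h_{-}\geq0$ be the negative part of $h$. Replacing each $a_{j}$ by
$a_{j}h_{-}$ turns $h$ into $h_{-}hh_{-}=-h_{-}^{3}$, so \eqref{eq:test} yields
\[
\eta(h_{-}^{3})+\varepsilon\phi(h_{-}^{3})\,\eta(1)\leq0.
\]
Both terms are positive, and $\eta(1)\neq0$ because $\|\eta(1)\|=\|\eta\|$. Hence
$\phi(h_{-}^{3})=0$. As $\varepsilon\to0$, the element $h$ converges in norm to
\[
k=\sum_{i,j}a_{i}^{*}\,\psi(b_{i}^{*}b_{j})\,a_{j},
\]
so $\phi(k_{-}^{3})=0$. Since $k$ does not depend on the state $\phi$, which was
arbitrary, we get $k\geq0$. Positivity of all such sums is exactly complete
positivity of $\psi$ \cite[\S5]{Pa}.
\end{proof}

\end{document}
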